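\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title{On the Olevskii--Ulanovskii Prediction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Identify the circle $\T$ with $[0,1]$, and let $w\geq0$ be an integrable function on it. For a set $S$ of real frequencies, write
$$
E(S):=\{e^{2\pi i\lambda t}:\lambda\in S\}.
$$
By the theorem of Szeg\H{o} and Kolmogorov (see \cite{GS}), completeness of $E(\N)$, $\N=\{1,2,\dots\}$, in $L^2(\T,w)$ is equivalent to
\begin{equation}\label{int}
\int_0^1\log w(t)\,dt=-\infty.
\end{equation}
For a stationary sequence with spectral density $w$, completeness means that the past determines the future.

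Olevskii and Ulanovskii \cite{OU} discovered that infinitely many observations may be missing from the past, provided that (\ref{int}) is caused by a one-sided `deep zero'. Their assumption on the weight is:

\medskip\noindent
(A) On $(0,1)$ the weight $w$ is positive, bounded and increasing, and (\ref{int}) holds.

\begin{theorem}[\cite{OU}]\label{t1}
Let $w$ satisfy (A), and let $\Gamma\subset\N$ be such that
\begin{equation}\label{gamma}
\sum_{\gamma\in\Gamma}\frac1{\sqrt\gamma}<\infty.
\end{equation}
Then $E(\N\setminus\Gamma)$ is complete in $L^2(\T,w)$.
\end{theorem}

They also showed, by an example which we do not revisit, that the conclusion may fail when $\Gamma$ is the set of squares.

This note gives a short proof of Theorem \ref{t1} and of its non-harmonic version, stated in sec.~\ref{s2}. The only earlier proof we know is that of \cite{OU} (we refer throughout to the arXiv text). There, the boundary jump of a damped Blaschke product in a slit plane is used to build a function whose Cauchy transform vanishes on $\Gamma$. The Fourier transform of this function serves as a convolution kernel, the convolution is continued analytically to a half-plane, and the boundary uniqueness theorem for Hardy spaces is applied.

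We keep the Blaschke product of \cite{OU}, but need no kernel, no convolution and no theory of boundary values. We multiply the Laplace transform of an annihilating function by this product. The result is bounded in a half-plane, and one application of the maximum modulus principle shows that it is zero. The Szeg\H{o}--Kolmogorov theorem is not used.

Cancelling the poles of a Laplace transform is a classical way to study deep zeros of lacunary series. For that subject, which goes back to Mandelbrojt and to Levin and Lifshitz, see \cite{HJ} and \cite[Appendix II]{L}. The step which shortens the proof is Lemma \ref{l1} below. It is close in spirit to Beurling's minimum principle \cite{B}, but is proved directly. The auxiliary function in its proof is a Poisson integral of a truncated logarithm, a familiar device in Szeg\H{o}'s problem; see, e.g., \cite{BKS}.

\section{The Non-Harmonic Version}\label{s2}

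A set $S\subset\R$ is uniformly discrete (u.d.) if the distances between its points are bounded below by a positive number. For such a set there is a constant $C$ such that
\begin{equation}\label{bessel}
\int_I\Big|\sum_{\lambda\in S}c_\lambda e^{2\pi i\lambda t}\Big|^2dt\leq C\sum_{\lambda\in S}|c_\lambda|^2
\end{equation}
for all $\{c_\lambda\}\in l^2$ and all intervals $I$ of length one, the series being convergent in $L^2(I)$. This inequality is standard, see \cite[Ch.~4]{Y}. For integer frequencies, which suffice for Theorem \ref{t1}, it is Parseval's identity.

The following is Theorem 3 of \cite{OU}.

\begin{theorem}\label{t2}
Let $\La\subset(-\infty,0]$ and $\Gamma\subset(0,\infty)$ be u.d. sets, where $\Gamma$ satisfies (\ref{gamma}), and let
$$
H(t)=\sum_{\lambda\in\La\cup\Gamma}c_\lambda e^{2\pi i\lambda t},\qquad \{c_\lambda\}\in l^2.
$$
If $\int_0^1|H|^2/w<\infty$ for some $w$ satisfying (A), then every $c_\lambda$ is zero.
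\end{theorem}

To deduce Theorem \ref{t1}, let $\Phi\in L^2(\T,w)$ be orthogonal to $E(\N\setminus\Gamma)$, and put $H:=\Phi w$. Then $\int_0^1|H|^2/w<\infty$, and $H\in L^2(\T)$ because $w$ is bounded. By orthogonality, the Fourier series of $H$ contains no frequency from $\N\setminus\Gamma$. Theorem \ref{t2} with $\La=\{0,-1,-2,\dots\}$ gives $H=0$, that is, $\Phi=0$.

\section{Proof of Theorem \ref{t2}}

We write $z=x+iy$ and $\C_+:=\{z:y>0\}$. The letter $C$ stands for positive constants independent of $z$ and $t$.

\subsection{A Uniqueness Lemma}

\begin{lemma}\label{l1}
Let $\rho$ be a positive, bounded, increasing function on $(0,1)$ with $\int_0^1\log\rho=-\infty$. Let $f$ be analytic and bounded in $\C_+$, and suppose that
\begin{equation}\label{decay}
|f(z)|\leq C\big(\rho(t)+e^{-txy}\big),\qquad x\geq1,\quad y>0,\quad 0<t<1.
\end{equation}
Then $f=0$.
\end{lemma}

\noindent{\bf Proof.}
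After multiplying $\rho$ and $f$ by small positive constants, we have $\rho\leq1$ and $|f|\leq1$, and (\ref{decay}) holds with $C=1/2$.

Fix $a\geq2$. Since $\int_0^1\log(1/\rho)=\infty$, we can choose a level $N$ so that
$$
k(t):=\min\Big\{N,\log\frac1{\rho(t)}\Big\}\qquad\mbox{satisfies}\qquad\int_0^1k(t)\,dt=a^2.
$$
The function $k$ is nonnegative and decreasing, and (\ref{decay}) gives
\begin{equation}\label{min}
|f(z)|\leq e^{-\min\{k(t),\,txy\}},\qquad x\geq1,\quad y>0,\quad 0<t<1.
\end{equation}

Define an analytic function $\Psi$ in $\C_+$ and its imaginary part $h$ by
$$
\Psi(z):=\int_0^1\frac{z}{a-tz}\,k(t)\,dt,\qquad
h(z):=\int_0^1\frac{ay}{|a-tz|^2}\,k(t)\,dt.
$$
The substitution $s=a/t$ turns $ay|a-tz|^{-2}dt$ into $y|s-z|^{-2}ds$, so the kernel in $h$ has integral at most $\pi$. In particular, $0\leq h\leq\pi N$. Where $tx\leq a/2$, we have $|a-tz|\geq a/2$, and the kernel is at most $4y/a$. For the remaining $t$, if there are any, $k(t)\leq k(a/(2x))$. Therefore
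\begin{equation}\label{h}
h(z)\leq
\begin{cases}
4ay,& x\leq a/2,\\
4ay+\pi k\big(a/(2x)\big),& x>a/2.
\end{cases}
\end{equation}

Now consider the bounded analytic function $g:=fe^{-i\Psi/(5\pi)}$. We claim that
\begin{equation}\label{max}
|g|=|f|\,e^{h/(5\pi)}\leq1\quad\mbox{on the open set}\quad\Omega:=\{z\in\C_+:h(z)<5ay\}.
\end{equation}
At a boundary point $z$ of $\Omega$ with $y>0$ we have $h(z)=5ay$. By (\ref{h}), this forces $x>a/2\geq1$ and $k(t)\geq ay/\pi$ for $t=a/(2x)$. For the same $t$ we have $txy=ay/2\geq ay/\pi$. Hence (\ref{min}) gives $|f(z)|\leq e^{-ay/\pi}$, which means that $|g(z)|\leq1$. As $z\in\Omega$ approaches a real boundary point, $|g(z)|\leq e^{ay/\pi}\to1$. So (\ref{max}) follows from the maximum modulus principle. (To take care of the point at infinity, apply it to $g(z)(z+i)^{-\varepsilon}$ and let $\varepsilon\downarrow0$.)

Finally, fix $z\in\C_+$ and take any $a\geq\max\{2,2|z|\}$. Then $a/2\leq|a-tz|\leq2a$ for $0<t<1$, so that $ay/4\leq h(z)\leq4ay$. Thus $z\in\Omega$, and (\ref{max}) yields
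$$
|f(z)|\leq e^{-ay/(20\pi)}.
$$
Letting $a\to\infty$, we get $f(z)=0$. \hfill$\Box$

\subsection{Application to the Laplace Transform}

Let $H$ and $w$ be as in Theorem \ref{t2}. We construct a function to which Lemma \ref{l1} applies.

\medskip
1. The series
$$
R(\zeta):=\sum_{\lambda\in\La\cup\Gamma}\frac{c_\lambda}{\zeta+\lambda}
$$
converges by the Cauchy--Schwarz inequality. It defines a meromorphic function in $\C$ with residue $c_\lambda$ at $-\lambda$. By (\ref{bessel}), the series for $H$ converges in $L^1((0,\infty),e^{-\varepsilon s}ds)$ for every $\varepsilon>0$. Integrating term by term, we obtain
\begin{equation}\label{laplace}
R(\zeta)=-2\pi i\int_0^\infty H(s)e^{2\pi i\zeta s}\,ds,\qquad\zeta\in\C_+.
\end{equation}

In the half-plane $u\in\C_+$, the only possible singularities of $R(u^2)$ are simple poles at the points $i\sqrt\gamma$, $\gamma\in\Gamma$. These points are exactly the zeros of the Blaschke product
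$$
B(u):=\prod_{\gamma\in\Gamma}\frac{i\sqrt\gamma-u}{i\sqrt\gamma+u},\qquad u\in\C_+,
$$
which converges by (\ref{gamma}), and whose factors have modulus less than one. Hence
$$
f(z):=B(u)R(u^2),\qquad u:=z+i,
$$
is analytic in $\C_+$.

\medskip
2. {\sl The function $f$ is bounded.} Since $\operatorname{Im}u>1$, for $\gamma\in\Gamma$ and $\lambda\in\La$ we have
$$
\Big|\frac{B(u)}{u^2+\gamma}\Big|\leq\frac1{|u+i\sqrt\gamma|^2}\leq\frac1\gamma,\qquad
|u^2+\lambda|=\big|u-\sqrt{|\lambda|}\big|\,\big|u+\sqrt{|\lambda|}\big|\geq1.
$$
By the Cauchy--Schwarz inequality,
$$
|f(z)|^2\leq C\sum_{\gamma\in\Gamma}\frac1{\gamma^2}
+C\sum_{\lambda\in\La}\frac1{\max\{1,(\lambda+\operatorname{Re}(u^2))^2\}}.
$$
The first sum is finite. The second is bounded uniformly in $u$, because $\La$ has a bounded number of points in each interval of length one.

\medskip
3. {\sl The function $f$ satisfies (\ref{decay}) with $\rho=\sqrt w$.} Let $x\geq1$, $y>0$ and $0<t<1$. Then $2\pi\operatorname{Im}(u^2)=4\pi x(y+1)\geq1+xy$. Splitting the integral in (\ref{laplace}) at $s=t$, we get
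$$
|f(z)|\leq2\pi\int_0^t|H(s)|\,ds+2\pi e^{-txy}\int_0^\infty|H(s)|e^{-s}\,ds.
$$
The last integral is finite by (\ref{bessel}). Since $w$ increases,
\begin{equation}\label{cs}
\int_0^t|H|\leq\Big(\int_0^1\frac{|H|^2}{w}\Big)^{1/2}\Big(\int_0^tw\Big)^{1/2}\leq C\sqrt{w(t)}.
\end{equation}

\medskip
Lemma \ref{l1} now gives $f=0$. Since $B$ is not identically zero, $R=0$, and so all the residues $c_\lambda$ vanish. This proves Theorem \ref{t2}, and with it Theorem \ref{t1}. \hfill$\Box$

\medskip\noindent
{\bf Remark}. The proof also covers the two variants of (A) mentioned in \cite{OU}.

\medskip\noindent
1. Monotonicity of $w$ is not needed if one stops at the first inequality in (\ref{cs}) and takes $\rho(t)=(\int_0^tw)^{1/2}$. Thus both theorems hold for every positive bounded weight such that
$$
\int_0^1\log\Big(\int_0^tw(s)\,ds\Big)\,dt=-\infty.
$$
This is the case when $w$ increases on some interval $(0,\delta)$ and $\int_0^\delta\log w=-\infty$.

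\medskip\noindent
2. The deep zero may be placed at any point, since a translation of $H$ only multiplies the $c_\lambda$ by unimodular numbers.

\end{document}
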